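# Pre-averaged covariation estimation when the observation times depend on the jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a stable central limit theorem for the modulated realized covariance of a noisy, non-synchronously observed Itô semimartingale. The observation times may depend on every component of the process, including its jumps, and need only satisfy laws of large numbers. The volatility may be irregular, and the noise needs only uniformly integrable squares. This extends a theorem of Koike (2016) and covers hitting times of stable processes, which that theorem excludes. A new variance term appears when a jump triggers a halt in the observations. For independent renewal sampling, the exact condition on the durations is a tail of order $o(x^{-4/3})$.

*Keywords:* heavy tails; hitting times; jumps; microstructure noise; stable convergence; time endogeneity.

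## 1. Introduction

Estimation of the quadratic covariation of a semimartingale from high-frequency data has to cope with noise, jumps and irregular observation times. Pre-averaging [19, 10] deals with the noise. Its multivariate form is the modulated realized covariance (MRC) of Christensen, Kinnebrock and Podolskij [5]. For equidistant times and noise with four moments, Jacod, Podolskij and Vetter [12] found the limit law in the presence of jumps.

Less is known when the times depend on the process. Without noise, Fukasawa [7] treated such times for continuous processes, and Bibinger and Vetter [3] treated jumps under exogenous sampling. Vetter and Zwingmann [21] allowed both, for exit times from a grid, deterministic characteristics and finitely many jumps. Guo [8] studied other functionals on grids whose next point is known at the current one. With noise, Koike [16] treated endogenous times for continuous processes, and Bibinger and Winkelmann [4] treated jumps under asymptotically regular sampling. Serially dependent noise calls for other estimators [11, 6] and is not considered here.

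The closest result is Theorem 3.1 of Koike [15], which allows noise, jumps and non-synchronous endogenous times. It requires the expected durations to stabilize given the past *and the whole jump measure*. This rules out, for instance, hitting times of a pure-jump Lévy process [15, Remark 3.2(iv)]. Koike and Liu [17] work under the same restriction, and we know of no later work that removes it.

Our Theorem 3.1 removes it. The table compares [15] with the special case stated in terms of expected durations, Theorem 3.2.

| | Koike [15] | This paper |
|---|---|---|
| Expected durations | given the past and all jumps | given the past, or any larger filtration |
| Largest duration | $o_p(n^{-\xi})$ for all $\xi<1$ | $o_p(n^{-1/2})$, which is sharp |
| Limit of expected durations | Itô semimartingale, polynomial rate | càdlàg, no rate |
| Volatility | Itô semimartingale | locally bounded, with a right mean value at jump times |
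| Drift and jump coefficient | Hölder in mean square | no continuity |
| Noise | a moment of order above 4 | uniformly integrable squares |

Theorem 3.1 also applies where expected durations no longer determine the limit (Example 4.3), and to durations with infinite variance (Theorem 3.3).

From [13, 15] we borrow the separation of large and small jumps and the enlargement of the filtration by the jump measure. We use the enlarged filtration only for martingale properties. The behaviour of the times just before a jump is obtained in the original filtration from the compensation formula, on the principle that Poisson arrivals see time averages [22]; a related argument appears in [8]. Small jumps, which may now influence the length of the pre-averaging windows, are controlled by a self-bounding inequality. Two moments suffice for the noise because the bias correction cancels the diagonal of a quadratic form, an effect familiar from the theory of such forms [2].

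Section 2 describes the model, Section 3 states the results and Section 4 gives examples. Sections 5 and 6 contain the proofs.

## 2. The set up

We use the model of [15]. On a stochastic basis $(\Omega^{(0)},\mathcal F^{(0)},(\mathcal F^{(0)}_t),P^{(0)})$ satisfying the usual conditions, let
$$X_t=X_0+\int_0^tb_s\,ds+\int_0^t\sigma_s\,dW_s+(\delta1_{\{\|\delta\|\le1\}})\star(\mu-\nu)_t+(\delta1_{\{\|\delta\|>1\}})\star\mu_t$$
be $d$-dimensional. Here $W$ is a Brownian motion and $\mu$ is a Poisson random measure with compensator $\nu=dt\otimes\lambda(dz)$. The processes $b,\sigma$ are progressive and $\delta$ is predictable.

At frequency $n$, the data are synchronized as in [1]. Component $k$ is observed at stopping times $\tau^k_p$, and there are finite stopping times $T_p\uparrow\infty$ with
$$\tau^k_0\le T_0,\qquad T_{p-1}<\tau^k_p\le T_p\quad(p\ge1).$$
We put $T_p=\tau^k_p=0$ for $p<0$ and $N_t=\max\{p\ge-1:T_p\le t\}$.

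Let $Q_t(\omega,dz)$ be a progressively measurable family of centred laws on $\mathbb R^d$. We observe $Y=X+\epsilon$ on an extension of the space. Given $\mathcal F^{(0)}$, the errors $\epsilon_s$ at distinct observation times are independent with laws $Q_s$. Write $e_p=(\epsilon^k_{\tau^k_p})_{k\le d}$ and $\Delta_pY=(Y^k_{\tau^k_p}-Y^k_{\tau^k_{p-1}})_{k\le d}$.

Let $k_n$ be integers with $k_n/\sqrt n\to\theta\in(0,\infty)$. Let $g\not\equiv0$ be continuous on $\mathbb R$, zero outside $(0,1)$, and piecewise $C^1$ with piecewise Lipschitz derivative. With $\psi_1=\int g'^2$, $\psi_2=\int g^2$ and $*$ denoting transposition, set
$$\overline Y_i=\sum_{p=1}^{k_n-1}g(p/k_n)\Delta_{i+p}Y,\qquad [Y,Y]^n_t=\sum_{p=1}^{N_t}\Delta_pY(\Delta_pY)^*,$$
$$\operatorname{MRC}[Y]^n_t=\frac1{\psi_2k_n}\sum_{i=0}^{N_t-k_n+1}\overline Y_i\overline Y_i^*-\frac{\psi_1}{2\psi_2k_n^2}[Y,Y]^n_t .$$

## 3. Main result

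### 3.1. Notation

Put $\Sigma=\sigma\sigma^*$ and $\Upsilon_t=\int zz^*Q_t(dz)$. Given $\mathcal F^{(0)}$, the $e_p$ are independent with covariances $\Upsilon^{n,kl}_p=\Upsilon^{kl}_{\tau^k_p}1_{\{\tau^k_p=\tau^l_p\}}$. Let $\phi_{u,v}(y)=\int u(x-y)v(x)\,dx$ and
$$\Phi_{22}=\int_0^1\phi_{g,g}^2,\qquad\Phi_{12}=\int_0^1\phi_{g,g'}^2=\int_0^1\phi_{g',g}^2,\qquad\Phi_{11}=\int_0^1\phi_{g',g'}^2 .$$

A process is *locally bounded* if it is bounded on each $[0,\rho_j)$ for some stopping times $\rho_j\uparrow\infty$. For a locally bounded progressive $F$ we write
$$F_{s-}=\lim_{j\to\infty}j\int_{s-1/j}^sF_v\,dv,$$
with a fixed default value where the limit fails to exist. This process is predictable and equals $F_s$ for a.e. $s$. For càdlàg $F$ it is the usual left limit. The set where the limit fails is predictable and Lebesgue-null, so by the compensation formula it a.s. contains no jump time of $X$.

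Let $\mathfrak m$ be Lebesgue measure plus a mass $\|\Delta X_s\|^2$ at each jump time $s$. Our conditions concern the rescaled waiting time for the next $u\sqrt n$ observations,
$$D^n_s(u)=\sqrt n\,\big(T_{N_s+\lceil u\sqrt n\rceil}-s\big).$$
Stable convergence with respect to $\mathcal F^{(0)}$ is written $\to^{d_s}$.

### 3.2. Assumptions

**[A1]** There is a positive progressive process $G$, with $G$ and $1/G$ locally bounded, and for each jump time $s$ of $X$ a random non-decreasing function $D_s:(0,\infty)\to[0,\infty)$, such that for all $t,u>0$
$$\frac{N_t}n\to^p\int_0^t\frac{ds}{G_s},\tag{3.1}$$
$$\int_0^t|D^n_s(u)-uG_s|\,ds+\sum_{s\le t}\|\Delta X_s\|^2|D^n_s(u)-D_s(u)|\to^p0 .\tag{3.2}$$

**[A2]** The processes $b$ and $\sigma$ are locally bounded. There are stopping times $\rho_j\uparrow\infty$ and deterministic $\gamma_j\in L^2(\lambda)$ with $\|\delta(t,z)\|\wedge1\le\gamma_j(z)$ for $t\le\rho_j$. At each jump time $s$ of $X$, the limit $\Sigma_{s+}=\lim_{v\downarrow0}v^{-1}\int_s^{s+v}\Sigma_r\,dr$ exists.

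**[A3]** (i) For some stopping times $\rho_j\uparrow\infty$ and each $j$, the function $\|z\|^2$ is uniformly integrable under the laws $Q_t(\omega,\cdot)$, $t<\rho_j(\omega)$.

(ii) There is a locally bounded progressive process $\widetilde\Upsilon$ such that for all $t,u>0$
$$\int_0^t\Big(\Big\|\frac1{\sqrt n}\sum_{p=N_s+1}^{N_s+\lceil u\sqrt n\rceil}\Upsilon^n_p-u\widetilde\Upsilon_s\Big\|\wedge1\Big)\,\mathfrak m(ds)\to^p0 .$$

The next condition is easier to check. Put $\mathsf d_p=n(T_{p+1}-T_p)$. For any filtrations $\mathcal K^n$ with $\mathcal F^{(0)}_t\subset\mathcal K^n_t\subset\mathcal F^{(0)}$, let
$$G^n_p=E[\mathsf d_p\wedge\sqrt n\mid\mathcal K^n_{T_p}],\qquad\chi^{n,kl}_p=P(\tau^k_{p+1}=\tau^l_{p+1}\mid\mathcal K^n_{T_p}).$$

**[B]** (i) $\sup_{p\ge0}(T_p\wedge t-T_{p-1}\wedge t)=o_p(n^{-1/2})$ for every $t$.

(ii) $\Upsilon$ is càdlàg, and there are càdlàg $(\mathcal F^{(0)}_t)$-adapted processes $G,\chi$ with $G,G_->0$ such that for all $t,\eta>0$
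$$\sum_{p=0}^{N_t}\big(|G^n_p-G_{T_p}|+\|\chi^n_p-\chi_{T_p}\|-\eta\big)^+=o_p(\sqrt n).$$

### 3.3. Result

Define
$$\mathcal C_s^{kl,k'l'}=\frac1{\psi_2^2}\Big\{\Phi_{22}\theta G_s\Sigma^{kk'}_s\Sigma^{ll'}_s+\frac{\Phi_{12}}\theta\big(\Sigma^{kk'}_s\widetilde\Upsilon^{ll'}_s+\widetilde\Upsilon^{kk'}_s\Sigma^{ll'}_s\big)+\frac{\Phi_{11}}{\theta^3G_s}\widetilde\Upsilon^{kk'}_s\widetilde\Upsilon^{ll'}_s\Big\}.$$
At a jump time $s$, put $\Psi_s=-\int_0^1(\phi_{g,g}^2)'(y)D_s(\theta y)\,dy$, which is non-negative by integration by parts, and
$$\Pi^-_s=\frac1{\psi_2^2}\Big(\Phi_{22}\theta G_{s-}\Sigma_{s-}+\frac{\Phi_{12}}\theta\widetilde\Upsilon_{s-}\Big),\qquad\Pi^+_s=\frac1{\psi_2^2}\Big(\Psi_s\Sigma_{s+}+\frac{\Phi_{12}}\theta\widetilde\Upsilon_s\Big).$$

Given $\mathcal F^{(0)}$, let $\mathcal W$ be a continuous centred Gaussian process with independent increments and
$$E[\mathcal W^{kl}_t\mathcal W^{k'l'}_t\mid\mathcal F^{(0)}]=2\int_0^t\big(\mathcal C_s^{kl,k'l'}+\mathcal C_s^{kl,l'k'}\big)ds .$$
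Let $\xi_s\sim N(0,\Pi_s^-+\Pi_s^+)$, indexed by the jump times, be conditionally independent of each other and of $\mathcal W$. Set
$$\mathcal Z_t=\sum_{s\le t}\big(\Delta X_s\xi_s^*+\xi_s\Delta X_s^*\big).$$
The series converges because (3.2) implies $\sum_{s\le t}\|\Delta X_s\|^2D_s(\theta)<\infty$.

**Theorem 3.1.** *Assume [A1]–[A3].*

*(a) For every $t>0$,*
$$n^{1/4}\big(\operatorname{MRC}[Y]^n_t-[X,X]_t\big)\to^{d_s}\mathcal W_t+\mathcal Z_t .$$

*(b) If $X$ is continuous and [A3](i) holds with $\|z\|^{8/3}$ in place of $\|z\|^2$, the convergence to $\mathcal W$ holds for the Skorokhod topology.*

**Theorem 3.2.** *Condition [B] implies [A1] and [A3](ii), with $D_s(u)=uG_s$ and $\widetilde\Upsilon^{kl}=\Upsilon^{kl}\chi^{kl}$. In this case $\Psi_s=\Phi_{22}\theta G_s$.*

**Theorem 3.3.** *Let $d=1$, $\tau^1_p=T_p$ and $T_0=0$. Let the $\mathsf d_p$ be i.i.d. and independent of $X$, with a law that does not depend on $n$ and has finite mean $G$.*

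*(a) If $x^{4/3}P(\mathsf d_0>x)\to0$ as $x\to\infty$, then [A1] holds with $D_s(u)=uG$.*

*(b) Otherwise, for $X=W$ and independent i.i.d. Gaussian noise, $n^{1/4}(\operatorname{MRC}[Y]^n_t-t)$ does not converge to any normal law.*

**Remark 3.1 (Comparison with [15]).** Under [B], the limit is the one constructed in Remarks 3.8–3.9 of [15]. The proof in [15] is carried out under its condition [SA1]. That condition gives $\mathsf d_p\le n^{1-\xi}$ and allows $O_p(n^\kappa)$ exceptional indices, where $\kappa+1-\xi<1/2$. It therefore implies [B], with $\mathcal K^n$ the filtration enlarged by $\mu$.

Without a deterministic bound on the durations, some truncation in $G^n_p$ is needed and should also be read into [15]. Indeed, let the $\mathsf d_p$ be independent, equal to $1+n^2$ with probability $n^{-2}$ and to $1$ otherwise. Their mean is 2, yet $T_p=p/n$ on $[0,t]$ with probability tending to one.

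**Remark 3.2 (Moments of the noise).** For i.i.d. noise, part (a) needs only a finite variance, which the limit itself requires. The exponent $8/3$ in (b) cannot be lowered either. Take $X=0$ and $T_p=p/n$. Since $\max_{i\le nt}|\overline Y_i|=O_p(1)$, the jumps of the normalized error process vanish only if $\max_{p\le nt}|e_p-e_{p-1}|=o_p(n^{3/8})$. This forces $x^{8/3}P(|e_0|>x)\to0$.

## 4. Examples of the observation times

Here $d=1$, $\tau_p^1=T_p$, $T_0=0$ and $\mathcal K^n_t=\mathcal F^{(0)}_t$.

**Example 4.1.** Let $\mu$ be the jump measure of a symmetric $\alpha$-stable process $\mathsf L$. As in Rosenbaum and Tankov [20], let
$$T_{p+1}=\inf\{s>T_p:|\mathsf L_s-\mathsf L_{T_p}|\ge n^{-1/\alpha}\}.$$
By scaling, $\mathsf d_p$ is independent of $\mathcal F^{(0)}_{T_p}$ and distributed as the exit time of $\mathsf L$ from $(-1,1)$. This exit time has an exponential moment, so [B] holds with $G$ equal to its mean. The times are functions of $\mu$, the case excluded in [15, 17].

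**Example 4.2.** Let
$$T_{p+1}=\inf\{s>T_p:|X_s-X_{T_p}|\ge n^{-1/2}\}.$$
Suppose that $b$, $\Sigma$ and $1/\Sigma$ are bounded, $\Sigma$ is càdlàg, and $|\delta|\le\gamma$ for a bounded $\gamma\in L^2(\lambda)$. The jumps may have infinite variation. We show that [B] holds with $G=1/\Sigma$.

Take $f\in C_b^2$ with $f(x)=x^2$ on $[-1,1]$ and $1\le f\le1+\eta$ elsewhere. Since $\int(n\gamma^2\wedge\sqrt n\gamma)\,d\lambda=o(n)$, Itô's formula shows that $f(\sqrt n(X_s-X_{T_p}))$ has drift $n(\Sigma_s+o(1))$ on $(T_p,T_{p+1}]$, with a uniform $o(1)$. Optional stopping gives, uniformly in $p$ and in stopping times $S\in[T_p,T_{p+1}]$,
$$E[n(T_{p+1}-S)\mid\mathcal F^{(0)}_S]\le C,\qquad E\Big[n\int_{T_p}^{T_{p+1}}\Sigma_s\,ds\Bigm|\mathcal F^{(0)}_{T_p}\Big]=1+o(1).$$
Iterating the first bound gives $E[\mathsf d_p^3\mid\mathcal F^{(0)}_{T_p}]\le6C^3$. The second gives $EN_t=O(n)$. Hence [B](i) holds.

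Let $A_p$ be the event that $\Sigma$ oscillates by more than $\eta$ on $[T_p,T_{p+1})$. By the Cauchy–Schwarz inequality,
$$|G^n_p-1/\Sigma_{T_p}|\le o(1)+C\eta+C\eta^{-1}P(A_p\mid\mathcal F^{(0)}_{T_p}).$$
As $\Sigma$ is càdlàg, $\sum_{p\le N_t}1_{A_p}=O_p(1)$. By Lenglart's inequality the sum of the conditional probabilities is also $O_p(1)$, and [B](ii) follows.

**Example 4.3.** Fix $a,c>0$. Let $T_{p+1}=T_p+1/n$, unless $X$ has a jump of absolute size above $a$ in $(T_p,T_p+1/n]$. In that case let $T_{p+1}=T_p+1/n+c/\sqrt n$.

There are finitely many halts on $[0,t]$. By dominated convergence, [A1] holds with $G=1$ and $D_s(u)=u+c1_{\{|\Delta X_s|>a\}}$. Since $\phi_{g,g}(0)=\psi_2$, the asymptotic variance exceeds that of equidistant sampling by
$$4c\sum_{s\le t}(\Delta X_s)^2\,\Sigma_{s+}1_{\{|\Delta X_s|>a\}} .$$
If $X$ is a Lévy process, then $G^n_p=1+O(n^{-1/2})$ uniformly in $p$, so the expected durations do not detect the halts. Thus $o_p$ cannot be replaced by $O_p$ in [B](i).

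## 5. Proof of Theorem 3.1

### 5.1. Preliminaries

#### 5.1.1. Localization

Fix $t$, and let $\rho$ be the minimum of the $j$th localizing times in [A1]–[A3]. Multiply $b,\sigma,\widetilde\Upsilon$ and the noise by $1_{[0,\rho)}$, and multiply $\delta$ by $1_{[0,\rho]}1_{\{\|\delta\|\le j\}}$. Leave the observation times unchanged.

The assumptions persist, because no new jumps are created and $n^{-1/2}D^n_s(u)\to0$ in $\mathfrak m$-measure. Neither the estimation error nor the limit changes on the event $\{\rho>t,\ \sup_{s\le t}\|\Delta X_s\|\le j\}$. We may therefore assume, for a constant $K\ge1$:

- $b$, $\sigma$ and $\widetilde\Upsilon$ are bounded, and $\|\delta\|\le\gamma$ for a bounded $\gamma\in L^2(\lambda)$;
- the uniform integrability in [A3](i) holds over all $(\omega,s)$;
- $1/K\le G\le K$ on $[0,\rho)$;
- on $[\rho,\infty)$, $X$ is constant and $\sigma$, $\widetilde\Upsilon$ and the noise vanish.

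Put $h=n^{-1/2}$, $E_0=E[\,\cdot\mid\mathcal F^{(0)}]$, $M=\int\sigma\,dW$ and
$$\mathfrak E^k_s=h\sum_{p\ge1}e^k_p1_{\{\tau^k_p\le s\}} .$$
Constants $C$ may change from line to line, and inequalities are meant for large $n$. We write $\operatorname{osc}(U;J)$ for the oscillation of $U$ on the closure of $J$.

Let $\mathbf F$ be the filtration generated by $(\mathcal F_s^{(0)})$ and $\mathfrak E$. Adding $\sigma(\mu)$ at time zero gives $\mathbf G=(\mathcal G_s)$, and adding all of $\mathcal F^{(0)}$ gives $\mathbf H$. The process $\mathfrak E$ is a local martingale in all three. Its conditional law up to time $s$ is $\mathcal F^{(0)}_s$-measurable, so adjoining it preserves martingales. In particular $\mu$ has $\mathbf F$-compensator $\nu$. Since $W$ remains a Brownian motion when $\sigma(\mu)$ is added at time zero [13, Proposition 2.1.10], it is a $\mathbf G$-Brownian motion.

A predictable increasing process $A'$ *dominates* $A\ge0$ if $EA_\tau\le EA'_\tau$ for all bounded stopping times $\tau$. Lenglart's inequality [14, I.3.30] then gives $P(\sup_{s\le t}A_s>\eta)\le\eta'/\eta+P(A'_t\ge\eta')$. Sums over stochastic intervals are regarded as processes by cutting the intervals at a running horizon. By the Burkholder–Davis–Gundy inequality,
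$$C\sum_J|J|^2\ \text{ dominates }\ \sum_J\operatorname{osc}(M;J)^4 .\tag{5.1}$$

On $(0,t\wedge\rho]$, let $\Lambda_n$ be Lebesgue measure plus a mass $1/n$ at each $\tau^k_p$, $p\ge1$. Put $\|H\|_n^2=\int|H|^2d\Lambda_n$. Lenglart's inequality, used in $\mathbf F$ for $U=X^l$ and in $\mathbf H$ for $U=\mathfrak E^l$, gives for $\mathbf F$-predictable $H$
$$P\Big(\sup_{s\le t}\Big|\int_0^sH\,dU\Big|>\eta\Big)\le C\eta'/\eta^2+P(\|H\|_n^2\ge\eta').\tag{5.2}$$
For $U=X^l$ only the Lebesgue part of $\Lambda_n$ is needed.

#### 5.1.2. Outline of the proof

We first write the error as a stochastic integral. For $j,r\in\mathbb Z$ and $\alpha,\beta\in\{0,1\}$, put
$$w^0_j=g(j/k_n),\qquad w^1_j=-\sqrt n\,(w^0_{j+1}-w^0_j),\qquad c^{\alpha\beta}(r)=\frac1{\psi_2k_n}\sum_jw^\alpha_jw^\beta_{j+r}.$$
Let $g_0=g$, $g_1=-g'/\theta$ and $\kappa^{\alpha\beta}=\phi_{g_\alpha,g_\beta}/\psi_2$. The functions $\kappa^{\alpha\beta}$ are Lipschitz and vanish outside $(-1,1)$. The sequences $w^\alpha$ vanish outside $[0,k_n-1]$ and have uniformly bounded variation. Hence $c^{\alpha\beta}(r)=0$ for $|r|\ge k_n$, and
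$$|c^{\alpha\beta}(r+1)-c^{\alpha\beta}(r)|\le C/k_n,\qquad\sup_r|c^{\alpha\beta}(r)-\kappa^{\alpha\beta}(r/k_n)|\to0.\tag{5.3}$$

The index $p^k(s)=\min\{p\ge0:\tau^k_p\ge s\}$ is predictable and equals $N_{s-}+1$ or $N_{s-}+2$. Define the predictable processes
$$H^{\alpha\beta}(U)^{kl}_s=n^{1/4}\int_{(0,s)}c^{\alpha\beta}\big(p^l(s)-p^k(v)\big)\,dU^k_v ,$$
where the integral is a finite sum of increments. Set $H^\beta=H^{0\beta}(X)+H^{1\beta}(\mathfrak E)$ and
$$L^{kl}=\int H^{0,kl}dX^l+\int H^{1,kl}d\mathfrak E^l .$$

**Proposition 5.1.** *We have $n^{1/4}(\operatorname{MRC}[Y]^n_t-[X,X]_t)-L_t-L_t^*\to^p0$. In case (b) the convergence is uniform on $[0,t]$.*

Next we replace the random windows by deterministic cells. For an integer $m\ge4K$, put
$$h_m=h/m,\qquad I_j=((j-1)h_m,jh_m],\qquad R=\lceil2m\theta K\rceil,$$
and let $j(s)$ be the index of the cell containing $s$. For $s\in I_j$, let $\pi_s$ be the indicator of $\{N_{s-}-N_{(j-1)h_m}\le2Knh_m\}$. Set
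$$V^0=M,\qquad V^1=\int\pi\,d\mathfrak E,\qquad\zeta^\alpha_j=h_m^{-1/2}\big(V^\alpha_{jh_m}-V^\alpha_{(j-1)h_m}\big).$$
Thus $V^1$ has at most $Cnh_m$ jumps per cell.

Let $\overline G_j$ be the average of $G$ over $I_{j-R-1}$. On $I_j$, $j>R+1$, define
$$\widetilde H^\beta_s=\widetilde H_j^\beta=m^{-1/2}\sum_\alpha\sum_{r=1}^Ra^{\alpha\beta}_{j,r}\zeta^\alpha_{j-r},\qquad a^{\alpha\beta}_{j,r}=\kappa^{\alpha\beta}\Big(\frac r{m\theta\overline G_j}\Big).$$
On the earlier cells, take these quantities to be zero. Then
$$E[\widetilde H^\beta_j\mid\mathcal G_{(j-R-1)h_m}]=0,\qquad E\|\widetilde H^\beta_j\|^2\le C.\tag{5.4}$$
Put $\widetilde L^{kl}=\sum_\beta\int\widetilde H^{\beta,k}dV^{\beta,l}$.

For $\ell\ge1$, let $A_\ell=\{\gamma>1/\ell\}$ and $\overline\gamma_\ell=\int_{A_\ell^c}\gamma^2d\lambda$. Write
$$X=X_0+B+M+X'+X'',\qquad X'=(\delta1_{A_\ell})\star\mu,\qquad X''=(\delta1_{A_\ell^c})\star(\mu-\nu),$$
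where $B$ has a bounded derivative for each $\ell$. Let $S_1<S_2<\cdots$ be the atoms of $\mu(\cdot\times A_\ell)$, and let $\mathcal S$ be the set of those with $S_i\le t$ and $\Delta X_{S_i}\ne0$. For $S=S_i$ and $y_s=(N_{s-}-N_S)/k_n$, define
$$\xi^-_S=1_{\{S\le t\}}\widetilde H^0_S,\qquad\xi^+_S=1_{\{S\in\mathcal S\}}\,n^{1/4}\int_{(S,t]}\big\{\kappa^{00}(y_s)\,dM_s+\kappa^{01}(y_s)\,d\mathfrak E_s\big\}.$$
Call a quantity $Z$ *negligible* if $\lim_m\limsup_\ell\limsup_nP(\|Z\|>\eta)=0$ for all $\eta>0$.

**Proposition 5.2.** *The difference*
$$L_t-\widetilde L_t-\sum_{S\in\mathcal S}\big\{\xi^-_S\Delta X_S^*+\Delta X_S(\xi_S^+)^*\big\}$$
*is negligible. If $X$ is continuous, $\sup_{s\le t}\|L_s-\widetilde L_s\|$ is negligible.*

Put $\Gamma^0=\Sigma$, $\Gamma^1=\widetilde\Upsilon/G$, $\varphi^{\alpha\beta}_m(x)=m^{-1}\sum_{r=1}^R\kappa^{\alpha\beta}(r/(m\theta x))^2$, and
$$\mathcal C^{m;kl,k'l'}_s=\sum_{\alpha,\beta}\varphi_m^{\alpha\beta}(G_s)\Gamma_s^{\alpha,kk'}\Gamma_s^{\beta,ll'},\qquad\Pi^m_s=\varphi_m^{00}(G_{s-})\Sigma_{s-}+\varphi_m^{10}(G_{s-})\frac{\widetilde\Upsilon_{s-}}{G_{s-}} .$$

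**Proposition 5.3.** *For fixed $m$ and $\ell$, the process $\widetilde L$ on $[0,t]$ and the vectors $\xi^\pm_{S_i}$ converge jointly and stably. Given $\mathcal F^{(0)}$, the limits are independent and centred Gaussian. The limit of $\widetilde L$ is continuous, with independent increments and covariance $\int\mathcal C^m_s\,ds$. The limits of $\xi^-_{S_i}$ and $\xi^+_{S_i}$ have covariances $\Pi^m_{S_i}1_{\{S_i\le t\}}$ and $\Pi^+_{S_i}1_{\{S_i\in\mathcal S\}}$.*

These propositions imply Theorem 3.1. Indeed, $\varphi_m^{\alpha\beta}(x)\to\theta x\int_0^1(\kappa^{\alpha\beta})^2$ uniformly on $[1/K,K]$. Hence $\mathcal C^m\to\mathcal C$ uniformly, and $\Pi^m\to\Pi^-$ uniformly over the jump times. Add the transpose to the approximation in Proposition 5.2. As $\ell\to\infty$ and then $m\to\infty$, the conditional covariance of its Gaussian limit converges to that of $\mathcal W_t+\mathcal Z_t$. The usual approximation argument for stable convergence [13, Proposition 2.2.4] gives (a). For (b), take $\delta=0$ and use the uniform statements.

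#### 5.1.3. Windows and cells

Fix a component $k$. For $i\ge-k_n$, define the *window* $J_i=(\tau^k_i\wedge t,\,T_{i+k_n}\wedge t]$. Each point lies in at most $k_n+1$ windows, and $\Lambda_n(J_i)\le|J_i|+Ch$. Write $D^n_s=D^n_s(\theta+1)$. Since $s\in J_i$ implies $N_s\ge i-1$,
$$\sup J_i-s\le hD^n_s\qquad(s\in J_i).\tag{5.5}$$
Put $\Theta_n(x)=\sum_i|J_i|^21_{\{|J_i|>xh\}}$ and $\mathcal D_n(x)=\int_0^t(D^n_s-x)^+ds$.

**Lemma 5.1.** *We have $\Theta_n(0)=O_p(1)$ and $\max_i|J_i|=o_p(n^{-1/4})$. Both $\mathcal D_n(x)$ and $\Theta_n(x)$ tend to zero in probability as $n\to\infty$ and then $x\to\infty$.*

*Proof.* By (3.2), $\mathcal D_n(x)\to^p\int_0^t((\theta+1)G_s-x)^+ds$. By (5.5),
$$\{(|J_i|-xh)^+\}^2\le2h\int_{J_i}(D^n_s-x)^+ds.\tag{5.6}$$
Summing over $i$ gives $\Theta_n(2x)\le C\mathcal D_n(x)$. A single term gives $n^{1/4}|J_i|\le xn^{-1/4}+(2\mathcal D_n(x))^{1/2}$. ∎

Let $\mathsf n_j=(N_{jh_m}-N_{(j-1)h_m})/(nh_m)$, and let $h_mq^\alpha_j$ be the increment of $[V^\alpha,V^\alpha]$ over $I_j$. Both are taken to be zero for $j\le0$.

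**Lemma 5.2.** *Fix $m$. For every integer $r$ and every $t$,*
$$\int_0^t|\mathsf n_{j(s)+r}-G_s^{-1}|\,ds\to^p0,\qquad E\int_0^t\|q^\alpha_{j(s)+r}-\Gamma^\alpha_s\|\,ds\to0 .$$
*The conditional laws of $\|\zeta_j^\alpha\|^2+\|q_j^\alpha\|$ given $\mathcal G_{(j-1)h_m}$ are uniformly integrable over $n$, $j$ and $\omega$.*

*Proof.* The last claim follows for $\alpha=0$ from the Burkholder–Davis–Gundy inequality. For $\alpha=1$, split each error into a bounded centred part and a centred part of uniformly small variance. Since $V^1$ has at most $Cnh_m$ jumps per cell, the first part contributes a bounded fourth moment to $\zeta^1_j$ and the second a small second moment. The same splitting applies to $q^1_j$.

By continuity of translations in $L^1$, it suffices to take $r=1$; the first cell is controlled by (3.1). Any subsequence has a further one along which, a.s., (3.1) holds locally uniformly and the convergences in (3.2) and [A3](ii) hold for a.e. $s$ and all rational $u$. For such $s$, inverting the monotone function $D^n_s(\cdot)$ gives
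$$(N_{s+xh}-N_s)/\sqrt n\to x/G_s\quad\text{locally uniformly in }x\ge0.$$
Thus $\mathsf n_{j(s)+1}\to1/G_s$ a.e. The integrals converge by (3.1), so Scheffé's lemma gives the first claim.

The claim for $q^0$ is Lebesgue's differentiation theorem. For a.e. $s<\rho$, eventually $\pi=1$ on $I_{j(s)+1}$, and [A3](ii) gives $E_0q^1_{j(s)+1}\to\widetilde\Upsilon_s/G_s$ boundedly. For $s\ge\rho$ both sides vanish. Finally, $E_0\|q^1_j-E_0q^1_j\|\to0$ uniformly, by the weak law for independent uniformly integrable variables. ∎

### 5.2. Proof of Proposition 5.1

Put $U^0=X$ and $U^1=\mathfrak E$. For $i\in\mathbb Z$, let
$$\overline Y^k_i(s)=\sum_\alpha\int_0^sw^\alpha_{p^k(v)-i}\,dU^{\alpha,k}_v .$$
Summation by parts shows that $\overline Y_i(s)=\overline Y_i$ for $1\le i\le N_s-k_n+1$. Itô's product formula gives
$$\frac1{\psi_2k_n}\sum_{i\in\mathbb Z}\overline Y^k_i(s)\overline Y^l_i(s)=\frac{L^{kl}_s+L^{lk}_s}{n^{1/4}}+\sum_{\alpha,\beta}\int_0^sc^{\alpha\beta}\big(p^l(v)-p^k(v)\big)\,d[U^{\alpha,k},U^{\beta,l}]_v .$$

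*Step 1: the brackets.* For $|r|\le1$, Riemann sums and $\int gg'=0$ give
$$c^{00}(r)=1+O(h),\qquad c^{01}(r),\,c^{10}(r)=O(h),\qquad c^{11}(r)=\frac{n\psi_1}{\psi_2k_n^2}+O(h).$$
The last sum above is therefore $[X^k,X^l]_s+\frac{n\psi_1}{\psi_2k_n^2}[\mathfrak E^k,\mathfrak E^l]_s+O_p(h)$, uniformly in $s\le t$.

Next, $\sum_{p\le N_t}\|\Delta_pX\|^2=O_p(1)$ and $\sum_{p\le N_t}\|e_p\|^2=O_p(n)$. Given $\mathcal F^{(0)}$, the sums $\sum_pe^k_pe^l_{p-1}$ and $\sum_pe^k_pe^l_p1_{\{\tau^k_p\ne\tau^l_p\}}$ are martingales whose increments have bounded variance. They are thus uniformly $O_p(\sqrt n)$. Expanding $[Y,Y]^n$, we get
$$\Big\|\frac{[Y,Y]^n_s}{2n}-[\mathfrak E,\mathfrak E]_s\Big\|\le O_p(h)+\frac Cn\big(\|e_0\|^2+\|e_{N_s\vee0}\|^2+\|e_{N_s+1}\|^2\big).$$
This is $o_p(n^{-1/4})$ at $s=t$. In case (b) it is so uniformly, because $\max_{p\le N_t+1}\|e_p\|=o_p(n^{3/8})$.

*Step 2: the edges.* The term $i=0$ of the estimator is $O_p(h)$. At most $2k_n+1$ indices outside $[1,N_s-k_n+1]$ have $\overline Y_i(s)\ne0$. For these, the bounded variation of $w^\alpha$ gives
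$$|\overline Y^k_i(s)|\le C\sum_\alpha\big\{\operatorname{osc}(U^{\alpha,k};J_{-1})+\operatorname{osc}(U^{\alpha,k};J_{N_s-k_n+1})\big\}.$$
It suffices to show that these oscillations are $o_p(n^{-1/8})$.

Let $s=t$ and $\eta>0$. By Lemma 5.1, with probability tending to one the two windows lie in $[0,\eta n^{-1/4}]$ and $[t-\eta n^{-1/4},t]$. The squared oscillation of $X$ on these intervals has mean at most $C\eta n^{-1/4}$. Also $E_0\operatorname{osc}(\mathfrak E;J_i)^2\le Ch$ for all $i$. This proves the claim at time $t$.

*Step 3: uniformity in case (b).* The windows with $i\in k_n\mathbb Z$ cover each point at most twice, and any window lies in two consecutive ones. It is enough to bound the maximal oscillation over these. The drift is handled by Lemma 5.1.

On intervals of length $xh$, $M$ oscillates by $O_p(\sqrt{h\log n})$ uniformly. Let $J_i'$ be what remains of $J_i$ after removing an initial piece of length $xh$. By (5.6), $\sum_{i\in k_n\mathbb Z}|J_i'|^2\le4h\mathcal D_n(x)$. Now (5.1) and Lemma 5.1, with $x\to\infty$, give $\max_i\operatorname{osc}(M;J_i)^4=o_p(h)$.

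Truncate the errors at $\eta n^{3/8}$. With probability tending to one this changes nothing on $[0,t]$, and recentring changes each oscillation by $O(n^{-5/8})$. By the inequalities of Doob and Rosenthal, the recentred process $\mathfrak E'$ satisfies
$$\sum_{i\in k_n\mathbb Z}E_0\operatorname{osc}(\mathfrak E';J_i)^6\le C(1+N_t/n)\big(n^{-1}+\eta^{10/3}n^{-3/4}\big).$$
Since $\eta$ is arbitrary, $\max_i\operatorname{osc}(\mathfrak E;J_i)=o_p(n^{-1/8})$. ∎

### 5.3. Proof of Proposition 5.2

Write $H(U)$ for any $H^{\alpha\beta}(U)^{kl}$, and $c$ for $c^{\alpha\beta}$. Summation by parts gives
$$H(U)_s=n^{1/4}\sum_i\{c(p^l(s)-i-1)-c(p^l(s)-i)\}\,(U^k_{s-}-U^k_{\tau^k_i})\,1_{\{\tau^k_i<s\}} .$$
Only indices with $s\in J_i$ contribute, so (5.3) yields
$$H(U)_s^2\le C\sum_i1_{J_i}(s)\,\big(U^k_{s-}-U^k_{\tau^k_i}\big)^2\qquad(s\le t).\tag{5.7}$$

**Lemma 5.3.** *(i) $\|H(B)\|_n$ and $\|H(X'')\|_n$ are negligible.*

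*(ii) Let $\mathcal O_n$ be $\mathcal F^{(0)}$-measurable random sets with $\Lambda_n(\mathcal O_n)\to^p0$. Then $\|H(U)1_{\mathcal O_n}\|_n\to^p0$ for $U=M$ and $U=\mathfrak E$.*

*Proof.* (i) By (5.7) and Lemma 5.1, $\|H(B)\|_n^2\le C_\ell\,\Theta_n(0)(\max_i|J_i|+h)\to^p0$.

Let $Z^i=\int1_{J_i}\,dX''^k$. By Doob's inequality, the atoms of $\Lambda_n$ contribute at most $Ch\overline\gamma_\ell E\sum_i|J_i|\le C\overline\gamma_\ell$ to $E\|H(X'')\|_n^2$. The Lebesgue part of $\|H(X'')\|_n^2$ is at most $C\mathcal I$, where
$$\mathcal I=\sum_i\int_{J_i}(Z^i_s)^2ds .$$
Here $|J_i|$ may depend on $Z^i$. Put
$$\mathcal I_0=\sum_i\int_{J_i}[Z^i,Z^i]_s\,ds,\qquad\mathcal Q=\sum_i\sup_s\Big|\int_0^sZ^i_{v-}dZ^i_v\Big|^2 .$$
From $(Z^i)^2=[Z^i,Z^i]+2\int Z^i_-dZ^i$ we get $\mathcal I\le\mathcal I_0+2(\Theta_n(0)\mathcal Q)^{1/2}$. Since $d\langle Z^i\rangle\le\overline\gamma_\ell1_{J_i}ds$, Doob's inequality gives $E\mathcal Q\le4\overline\gamma_\ell E\mathcal I$. Hence
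$$E\mathcal I\le E\mathcal I_0+4\big(\overline\gamma_\ell\,E\Theta_n(0)\,E\mathcal I\big)^{1/2}.$$
Moreover $E\mathcal I\le Ck_nE\sup_{s\le t}\|X_s''\|^2<\infty$, so
$$E\mathcal I\le2E\mathcal I_0+16\overline\gamma_\ell E\Theta_n(0).$$
The same computation applies with the windows cut at any stopping time. Thus the continuous increasing process $2\mathcal I_0+16\overline\gamma_\ell\Theta_n(0)$ dominates $\mathcal I$. By Fubini's theorem and (5.5),
$$\mathcal I_0\le C\sum_{s\le t}\|\Delta X_s\|^21_{\{\|\Delta X_s\|\le1/\ell\}}D^n_s,$$
which is negligible by (3.2). Since $\overline\gamma_\ell\to0$, Lenglart's inequality finishes (i).

(ii) For $\mathfrak E$, (5.7) gives $E_0H(\mathfrak E)_s^2\le C$, which suffices. For $M$,
$$\|H(M)1_{\mathcal O_n}\|_n^2\le C\Big(\sum_i\Lambda_n(J_i\cap\mathcal O_n)^2\Big)^{1/2}\Big(\sum_i\operatorname{osc}(M;J_i)^4\Big)^{1/2}.$$
The second sum is $O_p(1)$ by (5.1). The first is at most $C\Theta_n(x)+Cx\Lambda_n(\mathcal O_n)$ for every $x\ge1$, so it tends to zero. ∎

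*Proof of Proposition 5.2. Step 1.* Call $I_j$ *good* if $j>R+1$, $jh_m<t\wedge\rho$, and $|\mathsf n_{j-r}-1/\overline G_j|\le1/m$ for $0\le r\le R$. Let $\mathcal O_n$ be the union of the other cells that meet $(0,t\wedge\rho]$.

Since $\overline G_{j(s)}\to G_s$ a.e., Lemma 5.2 shows that the Lebesgue measure of $\mathcal O_n$ tends to zero in probability. As $\Lambda_n(I_j)\le Ch_m(1+\mathsf n_j)$, the $L^1$ convergence in that lemma also gives $\Lambda_n(\mathcal O_n)\to^p0$.

Let $s$ lie in a good cell $I_j$. Then $\pi=1$ on $I_{j-R},\dots,I_j$. For $v\in I_{j-r}$ with $r\le R$,
$$\frac{p^l(s)-p^k(v)}{k_n}=\frac r{m\theta\overline G_j}+O(1/m).$$
For $v$ in earlier cells the left side exceeds 1, by the choice of $R$ and $m\ge4K$. By (5.3), the function $v\mapsto c^{\alpha\beta}(p^l(s)-p^k(v))$ is within $C/m$ of $a^{\alpha\beta}_{j,r}$ on $I_{j-r}$ and has variation at most $C/m$ there.

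Put $\mathsf o_j=n^{1/4}\sum_\alpha\operatorname{osc}(V^\alpha;I_j)$. Summation by parts on each cell gives
$$\big|H^{0\beta}(M)^{kl}_s+H^{1\beta}(\mathfrak E)^{kl}_s-\widetilde H^{\beta,k}_s\big|\le C\mathsf o_j+\frac Cm\sum_{r=1}^R\mathsf o_{j-r},$$
with $C$ independent of $m$. Now $E\mathsf o_j^2\le C/m$, and good cells have $\Lambda_n(I_j)\le Ch_m$. So the squared $\|\cdot\|_n$-norm of this difference over the good cells has mean at most $C/m$.

On $\mathcal O_n$, Lemma 5.3(ii) handles $H(M)$ and $H(\mathfrak E)$. The variables $\|\widetilde H_j^\beta\|^2$ are uniformly integrable, and $\int_{I_j}\pi\,d\Lambda_n\le Ch_m$. Hence $\int_{\mathcal O_n}\|\widetilde H^0\|^2ds$ and $\int_{\mathcal O_n}\pi\|\widetilde H^1\|^2d\Lambda_n$ tend to zero in probability.

By (5.2) and Lemma 5.3(i), up to a uniformly negligible error $L^{kl}$ equals
$$\widetilde L^{kl}+\int\widetilde H^{0,k}\,d(B+X'+X'')^l+\int H^{00}(X')^{kl}dX^l+\int H^{01}(X')^{kl}d\mathfrak E^l.\tag{5.8}$$

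*Step 2.* In the first integral of (5.8), $X'$ contributes $\sum_{S\in\mathcal S}\xi_S^{-,k}\Delta X^l_S$. The contribution of $X''$ has second moment at most $C\overline\gamma_\ell$.

For $B$, delay its derivative by $(R+1)h_m$. The resulting error vanishes by continuity of translations in $L^2(P\otimes ds)$. By (5.4), the integrals over the cells then form martingale differences along each residue class of $j$ modulo $R$. Their second moments are $O(h_m^2)$, so this term tends to zero uniformly in probability. The statement for continuous $X$ is now proved.

*Step 3.* We have
$$H^{0\beta}(X')^{kl}_s=n^{1/4}\sum_{S\in\mathcal S,\ S<s}\Delta X^k_S\,c^{0\beta}\big(p^l(s)-p^k(S)\big).$$
The term indexed by $S$ is supported in $(S,S+hD^n_S]$, which has $\Lambda_n$-measure $O_p(h)$ by (3.2). By (5.2) and (5.3), we may replace $c^{0\beta}(p^l(s)-p^k(S))$ by $\kappa^{0\beta}(y_s)$.

The integrals against $M$ and $\mathfrak E$ then add up to $\sum_S\Delta X^k_S\xi^{+,l}_S$, and the integral against $B$ is $O_p(n^{-1/4})$. With probability tending to one, the supporting intervals are disjoint and contain no point of $\mathcal S$. On that event the integral against $X'$ vanishes. The integral against $X''$ has predictable bracket at most $C\overline\gamma_\ell\sum_{s\le t}\|\Delta X_s\|^2D^n_s$ there, so it is negligible. ∎

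### 5.4. Proof of Proposition 5.3

Constants may now depend on $m$ and $\ell$. Each $S_i$ is $\mathcal G_0$-measurable, and $a^{\alpha\beta}_{j,r}$ is known when $I_{j-R}$ begins. Hence $\xi^-_{S_i}$, as well as $\xi^+_{S_i}$, is the terminal value of a $\mathbf G$-stochastic integral against $(M,\mathfrak E)$. We first find the limits of the optional brackets.

*Step 1: the bracket of $\widetilde L$.* Since $[V^0,V^1]=0$,
$$[\widetilde L^{kl},\widetilde L^{k'l'}]_s=h_m\sum_{j\le s/h_m}\sum_\beta\widetilde H^{\beta,k}_j\widetilde H^{\beta,k'}_jq_j^{\beta,ll'}+o_p(1).$$
By Lemma 5.2, the variables $\|\widetilde H^\beta_j\|^2(1+\|q^\beta_j\|)$ are uniformly integrable. The same lemma then lets us replace $q^\beta_j$ by the average of $\Gamma^\beta$ over $I_{j-R-1}$.

Expand the product of the $\widetilde H$'s. The coefficients are bounded and $\mathcal G_{(j-R-1)h_m}$-measurable. The variables
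$$\zeta^{\alpha,k}_{j-r}\zeta^{\alpha',k'}_{j-r'}-1_{\{(\alpha,r)=(\alpha',r')\}}\,q^{\alpha,kk'}_{j-r}$$
are uniformly integrable, $\mathcal G_{(j-1)h_m}$-measurable and centred given $\mathcal G_{(j-R-1)h_m}$. Their contribution vanishes by the weak law for martingale differences, applied along residue classes modulo $R$. By Lemma 5.2, what remains converges to $\int_0^s\mathcal C_v^{m;kl,k'l'}dv$.

*Step 2: before a jump.* On $\{S_i\le t\}$, the bracket associated with $\xi^-_{S_i}$ is $\widehat\Pi_{S_i}$, where
$$\widehat\Pi_s=m^{-1}\sum_\alpha\sum_{r=1}^R\big(a^{\alpha0}_{j(s),r}\big)^2q^\alpha_{j(s)-r}.$$
Both $\widehat\Pi$ and $\Pi^m$ are $\mathbf F$-predictable. The compensation formula in $\mathbf F$ and Lemma 5.2 give
$$E\sum_{i:S_i\le t}\|\widehat\Pi_{S_i}-\Pi^m_{S_i}\|=\lambda(A_\ell)\,E\int_0^t\|\widehat\Pi_s-\Pi^m_s\|\,ds\to0 .$$
This identity is the reason no assumption on the durations given $\mu$ is needed.

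*Step 3: after a jump.* Let $S\in\mathcal S$; a.s. $S<t$. Put $f=-\{(\kappa^{00})^2\}'$, so that $\kappa^{00}(x)^2=\int_0^1f(y)1_{\{y>x\}}dy$ for $x\ge0$. The set $\{s>S:y_s<y\}$ equals $(S,S+hD^n_S(yk_nh)]$. The continuous part of the bracket associated with $\xi^+_S$ is therefore
$$\int_0^1f(y)\,\frac1h\int_S^{(S+hD^n_S(yk_nh))\wedge t}\Sigma_s\,ds\,dy .$$
By (3.2) and monotonicity, along subsequences we have a.s. $D^n_S(yk_nh)\to D_S(\theta y)$ boundedly for a.e. $y$. By [A2], the limit is $\psi_2^{-2}\Psi_S\Sigma_{S+}$.

The noise part is
$$h\sum_{p>N_S}\kappa^{01}\Big(\frac{p-1-N_S}{k_n}\Big)^2e^k_pe^l_p\,1_{\{S<\tau^k_p=\tau^l_p\le t\}} .$$
By the weak law given $\mathcal F^{(0)}$ and [A3](ii) at $s=S$, it converges to $\theta\,\widetilde\Upsilon^{kl}_S\int_0^1(\kappa^{01})^2$. The two limits add up to $\Pi^+_S$.

With probability tending to one, the integrands of finitely many $\xi^\pm_{S_i}$ have disjoint supports, which shrink to the points $S_i$. Their mutual brackets thus vanish. Their brackets with $\widetilde L$ vanish by the Kunita–Watanabe inequality, because the limit in Step 1 is continuous.

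*Step 4: stable convergence.* We use McLeish's method [18], in the stable form of [9, Section 3.2]. Any finite linear combination of entries of $\widetilde L$ at fixed times and of the $\xi^\pm_{S_i}$ is the value at $t$ of a $\mathbf G$-local martingale
$$\mathcal M=\int(\vartheta+\vartheta')\,dW+\mathcal M^d .$$
Here $\mathcal M^d$ is an integral against $\mathfrak E$, and $\vartheta'$ comes from the $\xi^\pm_{S_i}$. Also $\vartheta=\sum_k\widetilde H^{0,k}f^k$, where the $f^k$ are bounded, adapted and independent of $n$. By Steps 1–3, $[\mathcal M,\mathcal M]_t\to^p\mathsf v$, the conditional variance claimed in the proposition.

We have $E[\mathcal M^d,\mathcal M^d]_t\le C$. Squared jumps coming from $\widetilde L$ are at most $Ch_m\max_j\|\widetilde H^1_j\|^2\|q^1_j\|$. The other squared jumps are at most $Ch\max\|e_p\|^2$, the maximum being over an $\mathcal F^{(0)}$-measurable set of $O(\sqrt n)$ indices. By uniform integrability, $\sup_{s\le t}|\Delta\mathcal M_s|\to^p0$.

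Fix $x>0$ and let $\varsigma=\inf\{s:[\mathcal M,\mathcal M]_s>x\}$. Let $\mathcal E$ be the stochastic exponential of $\mathrm i\mathcal M$ stopped at $\varsigma$, and put $F_s=\mathcal E_{s-}1_{\{s\le\varsigma\}}$. The product formula for $\mathcal E$ gives $|F|^2\le\exp(x)$, $E|\mathcal E_t|^2\le C\exp(x)$ and
$$\exp(\mathrm i\mathcal M_{t\wedge\varsigma})-\mathcal E_t\exp\{-(\mathsf v\wedge x)/2\}\to0\quad\text{in }L^1.\tag{5.9}$$
We claim that for every bounded $\mathcal F^{(0)}$-measurable $\Xi$,
$$E[\Xi\,\mathcal E_t]\to E[\Xi].\tag{5.10}$$

The integral $\int F\,d\mathcal M^d$ is a square-integrable $\mathbf H$-martingale, so it is orthogonal to $\Xi$. The martingale $E[\Xi\mid\mathcal G_s]$ does not depend on $n$. Its bracket with $W$ is $\int z_s\,ds$ for an adapted $z\in L^2(P\otimes ds)$. Hence
$$E[\Xi(\mathcal E_t-1)]=\mathrm i\,E\int_0^tF_s(\vartheta_s+\vartheta_s')z_s\,ds .$$
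The process $F\vartheta'$ is bounded in $L^2(P\otimes ds)$, because $F\vartheta$ and $F(\vartheta+\vartheta')$ are. Its support has measure tending to zero, so its contribution vanishes.

For the rest, put $h'=(R+1)h_m$. Orthogonality of the increments of $\mathcal E$ gives $E\int_{h'}^t|F_s-F_{s-h'}|^2ds=O(h')$. Together with continuity of translations, this shows that delaying $Ff^kz$ by $h'$ changes it by $o(1)$ in $L^2(P\otimes ds)$. After the delay, the expectation is zero by (5.4). This proves (5.10).

Apply (5.10) to $\Xi\exp\{-(\mathsf v\wedge x)/2\}$, use (5.9), and let $x\to\infty$. We obtain
$$E[\Xi\exp(\mathrm i\mathcal M_t)]\to E[\Xi\exp(-\mathsf v/2)],$$
which is the finite-dimensional stable convergence.

*Step 5: tightness.* Consider the two parts of $\widetilde L$ as martingales in $\mathbf G$ and $\mathbf H$ respectively. Their predictable brackets increase by at most $Ch_m\|\widetilde H^\beta_j\|^2$ on $I_j$. By uniform integrability these brackets are C-tight, so each part is tight [14, VI.4.13]. As the jumps vanish, each part is C-tight, and so is their sum. ∎

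## 6. Proofs of Theorems 3.2 and 3.3

### 6.1. Proof of Theorem 3.2

Fix $t$ and $u$. By [B](i), there are constants $\eta_n\to0$ such that, with probability tending to one, $\mathsf d_p\le\eta_n\sqrt n$ for all $p\le N_{t+1}$. Put $\mathsf d_p'=\mathsf d_p\wedge\eta_n\sqrt n$ and $G'_p=E[\mathsf d_p'\mid\mathcal K^n_{T_p}]$. Then
$$0\le G^n_p-G_p'\le\sqrt n\,P(\mathsf d_p>\eta_n\sqrt n\mid\mathcal K^n_{T_p}).$$
Sum these probabilities over $p\le N_{t+1}$, up to and including the first exceedance. The mean of the sum is the probability of an exceedance, which tends to zero. So [B](ii) holds on $[0,t+1]$ with $G'_p$ in place of $G^n_p$.

For $K\ge1$, let $\iota_p$ be the indicator of the event
$$T_p\le t+1,\qquad1/K\le G_{T_p}\le K,\qquad\sum_{q\le p}(G'_q-K-1)^+\le\sqrt n .$$
For large $K$ and $n$, the event that $\iota_p=1$ and $\mathsf d'_p=\mathsf d_p$ for all $p\le N_{t+1}$ has probability close to one. The pathwise estimates below are made on this event.

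The variables $x_p=\iota_p(\mathsf d'_p-G'_p)$ are martingale differences with conditional variances at most $\eta_n\sqrt n\,\iota_pG'_p$. Over any $\lceil u\sqrt n\rceil$ consecutive indices, these add up to at most $C\eta_nn$. Put
$$\mathcal A_s=h\max_{q\le\lceil u\sqrt n\rceil}\Big|\sum_{p=N_s+1}^{N_s+q}x_p\Big| .$$
For a bounded stopping time $S$, the index $N_S+1$ is a stopping time for $(\mathcal K^n_{T_p})_p$. Doob's inequality gives $E[\mathcal A_S\mid\mathcal F^{(0)}_S]\le C\sqrt{\eta_n}$. Apply this at deterministic times and at stopping times exhausting the jumps. After localizing $\sum_s(\|\Delta X_s\|^2\wedge1)$, we get $\int_0^t\mathcal A_s\,\mathfrak m(ds)\to^p0$.

If $T_{N_t+\lceil u\sqrt n\rceil}>t+1$, then $\sqrt n\le C+\mathcal A_t+o_p(1)$, which has vanishing probability. Otherwise [B] gives, uniformly in $s\le t$,
$$\Big|D^n_s(u)-h\sum_{p=N_s+1}^{N_s+\lceil u\sqrt n\rceil-1}G_{T_p}\Big|\le\mathcal A_s+o_p(1).$$
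In particular $hD^n_s(u)\to^p0$ for each $s$. The convergence is uniform because $s+hD_s^n(u)$ is monotone in $s$. By right continuity, the normalized sum converges boundedly to $uG_s$ for every $s$, a.s. along subsequences. Dominated convergence gives (3.2).

The same argument for the bounded differences $1_{\{\tau^k_{p+1}=\tau^l_{p+1}\}}-\chi^{n,kl}_p$, with the right continuity of $\Upsilon$ and $\chi$, gives [A3](ii).

Finally, $n^{-1}\sum_{p\le N_t}x_p/G_{T_p}$ has second moment at most $Cn^{-3/2}E\sum_{p\le N_t}\mathsf d'_p=O(h)$. The Riemann sums $n^{-1}\sum_{p\le N_t}\mathsf d_p/G_{T_p}$ converge to $\int_0^tG_s^{-1}ds$, so $n^{-1}\sum_{p\le N_t}G'_p/G_{T_p}$ has the same limit. By [B](ii), the latter differs from $N_t/n$ by at most $K\eta N_t/n+o_p(1)$ for every $\eta>0$. This proves (3.1). ∎

### 6.2. Proof of Theorem 3.3

(a) The law of large numbers gives (3.1). Let $O_s=n(T_{N_s+1}-s)$. Then $D^n_s(u)-hO_s$ is $h$ times a sum of $\lceil u\sqrt n\rceil-1$ independent copies of $\mathsf d_0$. It tends to $uG$ in $L^1$, uniformly in $s$.

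The renewal measure of unit intervals is bounded, so
$$\sup_{n,s}P(O_s>y)\le C\sum_{j\ge0}P(\mathsf d_0>y+j)=o(y^{-1/3}).$$
Hence $h\sup_sE[O_s\wedge n^{3/4}]\to0$. Since $nP(\mathsf d_0>n^{3/4})\to0$, we also have $\sup_{s\le t}O_s\le n^{3/4}$ with probability tending to one. Conditioning on $X$ and integrating against $\mathfrak m$ gives (3.2).

(b) Now $\limsup_nnP(\mathsf d_0>n^{3/4})>0$. Along a subsequence, with probability at least some $c>0$, there is $p\in[k_n,N_t-k_n]$ with $T_p-T_{p-1}>n^{-1/4}$.

Given the times, the normalized error is a constant plus a quadratic form in independent standard normal variables. On the event above, the square of the standardized increment $\Delta_pW$ has coefficient
$$n^{1/4}(T_p-T_{p-1})\Big(c^{00}(0)-\frac{\psi_1}{2\psi_2k_n^2}\Big)\ge\frac12 .$$
The form thus has an eigenvalue $a\ge1/2$, and the error is distributed as $a\mathsf Z^2$ plus an independent variable, with $\mathsf Z$ standard normal.

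The density of $\mathsf Z^2$ is decreasing, so $P(|a\mathsf Z^2+r|>x)\ge P(\mathsf Z^2>4x)$ for every real $r$. Any limit law therefore puts mass at least $cP(\mathsf Z^2>4x)$ outside $(-x,x)$, for all $x>0$. This bound decays only exponentially in $x$, so the limit cannot be normal. ∎
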